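\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\iX}{\mathsf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\st}{\operatorname{st}}

\title{On Universally Decodable Codes over Arbitrary Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vontobel and Ganesan constructed universally decodable matrices over $\F_q$ for $L\le q+1$ channels, every block length $N$, and every message length $K$. They showed that this number of channels is optimal when $2\le K\le 2N$. We remove the prime power hypothesis for large alphabets: for every $L$, universally decodable codes exist over every alphabet of size $b\ge b_0(L)$, for all $N$ and $K$. The threshold depends on the number of channels only. The same construction gives $(0,s)$-sequences in every sufficiently large base. The proof uses interpolation at periodically repeating nodes to reduce all message lengths to one finite matching problem, which is solved by absorption. We also remove the restriction $K\le 2N$ from the converse, and so determine all parameters with $N\ge2$ for which universally decodable matrices exist.
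\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} 05B15, 05C70, 11K38, 94B25

\medskip
\noindent\textbf{Index terms} --- Universally decodable matrices, Rosenbloom--Tsfasman metric, $(0,s)$-sequences, Newton interpolation, common transversals, absorption.

\section{Introduction}

Suppose that a message of $K$ symbols from an alphabet of size $b$ is encoded into $L$ blocks of $N$ symbols, and that each block is sent over its own channel. Every channel delivers an initial segment of its block and erases the rest. The code is \emph{universally decodable} if the message can be recovered whenever at least $K$ symbols arrive in total. Tavildar and Viswanath~\cite{TV} were led to this requirement by slow fading channels. For a linear encoder over $\F_q$, the $L$ encoding matrices are called universally decodable matrices (UDMs).

These codes are known under several other names. For $N=1$ they are maximum distance separable (MDS) codes, or orthogonal arrays of index one, and for $K=2$ they amount to $L-2$ mutually orthogonal Latin squares. For $K=N$ they are $(0,K,L)$-nets in base $b$~\cite{Nie}. In general they are the MDS codes for the Rosenbloom--Tsfasman metric~\cite{RT,Skr}.

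How many channels can a given alphabet support? Vontobel and Ganesan~\cite{VG} showed that UDMs over $\F_q$ exist for all $N$ and $K$ if $L\le q+1$. Their construction is essentially that of~\cite{RT}, and it is closely related to the sequences of Faure and Niederreiter~\cite{Fau,Nie}. They proved that $L\le q+1$ is necessary if $2\le K\le 2N$ and that $L\le q+2$ is necessary if $K=2N+1$. They left the existence question open for $K>2N$.

For general $b$, direct products give $q_1+1$ channels, where $q_1$ is the least prime power in the canonical factorization of $b$ (cf.~\cite[Ch.~4]{Nie}). If $b\equiv2\pmod 4$, this is three channels, however large $b$ is. Design theory does better when $N$ and $K$ are fixed. Chowla, Erd\H{o}s, and Straus~\cite{CES} proved that the number of mutually orthogonal Latin squares of order $b$ tends to infinity. Orthogonal arrays of index one with a given strength and number of columns likewise exist over all large alphabets; see Keevash~\cite{Kee2}, and Blanchard~\cite{Bla} for earlier constructions. An array of strength $K$ with $LN$ columns is universally decodable. However, for $N=K\ge2$ such an array needs $b>(L-1)K$, so this route cannot give long codes over a fixed alphabet. We know of no published construction that exceeds $q_1+1$ channels for all $K$.

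Our main result, Th.~\ref{th:main}, is that every alphabet of size $b\ge b_0(L)$ supports $L$ channels for all $N$ and $K$. It also gives $(0,s)$-sequences in all large bases. In the converse direction, Th.~\ref{th:bound} shows that $L\le b+1$ whenever $N\ge2$ and $2\le K\le LN-2$. This second result is elementary, and it answers the question left open in~\cite{VG} for all $N\ge2$.

The proof of Th.~\ref{th:main} borrows several ideas from design theory. Solving a design problem first with signed multiplicities goes back to Graver and Jurkat~\cite{GJ} and Wilson~\cite{Wil73}. For alphabets without a large prime factor we use the block spreading of Wilson~\cite{Wil74} and Blanchard~\cite{Bla}. For the others we follow the pattern of recent existence proofs for designs~\cite{GKLO,DP,Kee3}: a reserve, an absorber for all of its admissible subsets, and a nearly perfect matching after regularization. Related matching problems in groups were solved by Bowtell and Keevash~\cite{BK} and by M\"uyesser and Pokrovskiy~\cite{MP}.

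Sec.~\ref{sec:def} contains the definitions and Sec.~\ref{sec:modify} the upper bound. The construction is presented in Sec.~\ref{sec:construction}, its decoding in Sec.~\ref{sec:decoding}, and the remaining questions in Sec.~\ref{sec:conclusions}. The two long proofs are deferred to Sec.~\ref{sec:proofs}, and Sec.~\ref{sec:cubes} supplies a lemma on group rings.

\section{Universally Decodable Codes}
\label{sec:def}

We write $[M]=\{0,\ldots,M-1\}$. For $v\in\Z^L$ we put $|v|=\sum_{\ell\in[L]}v_\ell$, which may be negative. Inequalities, rounding, maxima $\vee$, and minima $\wedge$ of vectors are taken entrywise. The all-one vector is $\one$ and the $\ell$-th unit vector is $\one_\ell$. The alphabet $\Sigma$ has $b\ge2$ elements.

\begin{Definition}
Let $1\le K\le LN$. A set $C\subseteq(\Sigma^N)^L$ is an \emph{$(L,N,K,b)$ universally decodable code} (UDC) if the following holds for every $v\in\{0,\ldots,N\}^L$ with $|v|=K$: keeping the first $v_\ell$ symbols of block $\ell$, for each $\ell$, is a bijection from $C$ onto $\Sigma^K$.
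\end{Definition}

The following facts come directly from the definition.
\begin{itemize}
\item The $(L,N,K,q)$-UDMs are the generator matrices of the $\F_q$-linear UDCs.
\item For $K=1$, $K=LN-1$, and $K=LN$ there is no restriction on $L$. One takes the repetition code, the single parity-check code, and the whole space, respectively.
\item The direct product of two UDCs with the same $L$, $N$, $K$ is a UDC over the product alphabet.
\end{itemize}

We shall obtain all $N$ and $K$ from one infinite object. Let $\Sigma$ be an abelian group. A \emph{word} is a family $x=(x_{\ell,j})_{\ell\in[L],j\in\Z}$ in $\Sigma$ that vanishes for all sufficiently negative $j$. For $v\in\Z^L$, its \emph{$v$-prefix} is $x|_v=(x_{\ell,j})_{j<v_\ell}$. For $v\le v'$, the \emph{window} $[v,v')$ consists of the positions $(\ell,j)$ with $v_\ell\le j<v'_\ell$. Put
\[
\Upsilon=\{v\in\Z^L:|v|=0\}.
\]

\begin{Definition}
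A \emph{stream code} with $L$ channels is a set of words in which, for each $v\in\Upsilon$, every finitely supported $v$-prefix occurs exactly once.
\end{Definition}

Products of stream codes are stream codes. A channel can be removed by keeping the words that vanish at its negative positions and then deleting it.

Recall that points $y_0,y_1,\ldots\in[0,1)^s$ form a \emph{$(0,s)$-sequence in base $b$} if, for all $k,m\ge0$, every box $\prod_{\ell}[a_\ell b^{-d_\ell},(a_\ell+1)b^{-d_\ell})\subseteq[0,1)^s$ of volume $b^{-m}$, with integers $a_\ell,d_\ell\ge0$, contains $y_\nu$ for exactly one $\nu$ with $kb^m\le\nu<(k+1)b^m$.

\begin{Lemma}
\label{lem:stream}
A stream code with $L$ channels over $\Sigma$ yields $(L,N,K,b)$-UDCs for all $N$ and $1\le K\le LN$. If $L\ge2$, it also yields a $(0,L-1)$-sequence in base $b$.
\end{Lemma}

\begin{proof}
Let $u=-K\one_0$. Take the words with $x|_u=0$ and restrict them to the window $[u,u+N\one)$. The result is a UDC, because $u+v\in\Upsilon$ when $|v|=K$.

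For the sequence, identify $\Sigma$ with $[b]$, preserving $0$. For $\nu=\sum_i\nu_ib^i$, take the unique word with $x_{0,-1-i}=\nu_i$ for $i\ge0$ and $x_{\ell,j}=0$ for $\ell\ge1$, $j<0$. Let the $\ell$-th coordinate of $y_\nu$ have the digits $x_{\ell,j}+r_{\ell,j}$, $j\ge0$. Here the $r_{\ell,j}\in\Sigma$ are fixed so that none of these countably many expansions ends in a string of digits $b-1$; a random choice works almost surely. Prescribing $k$ and a box now means prescribing a $(-m,d_1,\ldots,d_{L-1})$-prefix.
\end{proof}

\section{Shortening UDCs}
\label{sec:modify}

Shortening all channels at once turns a UDC into an ordinary MDS code. For $N\ge2$ there is enough freedom in its dimension to reach a case where counting suffices.

\begin{Lemma}
\label{lem:shorten}
If an $(L,N,K,b)$-UDC exists, $1\le k\le L$, and $0\le K-k\le L(N-1)$, then an $(L,1,k,b)$-UDC exists.
\end{Lemma}

\begin{proof}
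Choose $u\in[N]^L$ with $|u|=K-k$. Fix the first $u_\ell$ symbols of each block $\ell$, and record the next symbol of each block. Any $k$ of the recorded symbols take each value in $\Sigma^k$ exactly once.
\end{proof}

\begin{Theorem}
\label{th:bound}
If an $(L,N,K,b)$-UDC exists with $N\ge2$ and $2\le K\le LN-2$, then $L\le b+1$.
\end{Theorem}

\begin{proof}
We may assume $L\ge4$. If $K\le L(N-1)+2$, apply Lemma~\ref{lem:shorten} with $k=2$. A fixed codeword agrees with $b-1$ others in each position, and with none in two positions. Hence $L(b-1)\le b^2-1$.

Otherwise $K>L$, and the lemma applies with $k=L-2$. The resulting code has $b^{L-2}$ words and Hamming distance at least $3$. The sphere-packing bound gives $1+L(b-1)\le b^2$.
\end{proof}

\begin{Corollary}
\label{cor:linear}
Let $q$ be a prime power, $N\ge2$, and $N\le K\le LN$. Then $(L,N,K,q)$-UDMs exist if and only if $L\le q+1$ or $K\ge LN-1$.
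\end{Corollary}

\begin{proof}
Combine Th.~\ref{th:bound}, the trivial codes of Sec.~\ref{sec:def}, and the construction for $L\le q+1$ in~\cite{VG}.
\end{proof}

Necessary conditions of a related kind were derived from weight spectra by Skriganov~\cite{Skr}. The excluded case $N=1$ of Cor.~\ref{cor:linear} is the linear MDS conjecture, for which see the recent preprint~\cite{CHWZ}. We do not use it.

If a UDC is a subgroup of $(\Sigma^N)^L$, then its Sylow subgroups are UDCs as well. In the range of Th.~\ref{th:bound} this forces $L\le q_1+1$. Codes that go beyond the product construction therefore cannot be additive.

\section{A Construction for All Large Alphabets}
\label{sec:construction}

\begin{Theorem}
\label{th:main}
For every $L$ there is a $b_0(L)$ such that a stream code with $L$ channels exists for every alphabet size $b\ge b_0(L)$. In particular:
\begin{itemize}
\item $(L,N,K,b)$-UDCs exist for all $b\ge b_0(L)$, all $N$, and all $1\le K\le LN$;
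\item a $(0,s)$-sequence exists in every base $b\ge b_0(s+1)$.
\end{itemize}
\end{Theorem}

The proof is given at the end of this section. We start from an additive code that is slightly too large, so that every prefix leaves a bounded list of candidates. Each word carries a state from a finite group, and we restrict the states so that exactly one candidate survives.

\begin{Definition}
A \emph{scheme} of period $D$ over $\Sigma$ consists of an abelian group $\cO$, a homomorphism $f\mapsto x(f)$ from $\cO$ to the group of words, and a homomorphism $\st$ from $\cO$ to a finite abelian group $E$. With
\[
V_v=\{f\in\cO:x(f)|_v=0\},\qquad H_v=\st(V_v)\qquad(v\in\Z^L),
\]
we require the following for $v\in\Upsilon$: every finitely supported $v$-prefix occurs; $\st$ is injective on $V_v$; the order of $H_v$ is independent of $v$; and $H_v$ depends only on $v\bmod D$.
\end{Definition}

A \emph{transversal} of a family of subgroups of $E$ is a set that meets every coset of each of them exactly once. A \emph{signed transversal} is a function $E\to\Z$ whose sum over each of these cosets is $1$. For a scheme, the family is $(H_v)_{v\in\Upsilon}$. A direct product of schemes is a scheme, and the product of signed transversals is a signed transversal of it.

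\begin{Lemma}
\label{lem:select}
If $T$ is a transversal of a scheme, then $\{x(f):\st(f)\in T\}$ is a stream code.
\end{Lemma}

\begin{proof}
The elements with a given $v$-prefix form a coset of $V_v$, and $\st$ maps this coset bijectively onto a coset of $H_v$.
\end{proof}

All our schemes come from Newton interpolation. Let $F$ be a finite field and $h\ge0$ an integer. Choose nodes $\beta_{\ell,j}\in F$, for $\ell\in[L]$ and $j\in\Z$, such that different channels have no node in common. Define rational functions by $\psi_{\ell,0}=1$ and $\psi_{\ell,j+1}=(\iX-\beta_{\ell,j})\psi_{\ell,j}$ for $j\in\Z$. For $w\in\Z^L$ put
\[
\psi_w=\prod_{\ell}\psi_{\ell,w_\ell},\qquad
U_w=\{\psi_wa:a\in F[\iX],\ \deg a<h-|w|\},\qquad
\cO=\bigcup_wU_w .
\]
The spaces $U_w$ decrease with $w$, and $U_w=0$ for $|w|\ge h$. Let $R_\ell$ be the ring of rational functions without a pole at the nodes of channel $\ell$. The quotient $\psi_{\ell,j}R_\ell/\psi_{\ell,j+1}R_\ell$ is one-dimensional. So every $f\in\cO$ has a unique word $x(f)$ over $F$ with
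\[
f-\sum_{i<j}x_{\ell,i}(f)\,\psi_{\ell,i}\in\psi_{\ell,j}R_\ell\qquad\text{for all }\ell,j.
\]

\begin{Lemma}
\label{lem:newton}
For $f\in\cO$ we have $x(f)|_w=0$ if and only if $f\in U_w$. If $w\le w'$ and $|w'|\le h$, then the elements of $U_w$ realize every filling of the window $[w,w')$.
\end{Lemma}

\begin{proof}
The prefix vanishes if and only if $f/\psi_w$ has no pole at any node. This function has no other finite poles, and its degree is less than $h-|w|$. This proves the first claim. Hence $U_w/U_{w'}$ embeds in the space of fillings, and both have dimension $|w'|-|w|$.
\end{proof}

\begin{Example}
\label{ex:hermite}
Let $|F|\ge L$, let $h=0$, and give each channel a single node. By Lemma~\ref{lem:newton}, the words $x(f)$ form a stream code over $F$. This is a two-sided form of the Taylor expansion construction in~\cite{RT,VG}.
\end{Example}

With $h=1$ and varying nodes, we get a scheme whose subgroups record $v$ modulo any prescribed period.

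\begin{Lemma}
\label{lem:plane}
Let $D\ge2$, and let $|F|$ be sufficiently large in terms of $L$ and $D$. There is a scheme of period $D$ over $F$ with $E=F^2$ in which the $D^{L-1}$ classes of $\Upsilon$ modulo $D$ give distinct lines $H_v=F\cdot(1,-c_v)$.
\end{Lemma}

\begin{proof}
For functions $c_\ell:\Z/D\Z\to F$ put
\[
\beta_{\ell,j}=c_\ell(j+1)-c_\ell(j),\qquad c_v=\sum_\ell\bigl(c_\ell(v_\ell)-c_\ell(0)\bigr).
\]
We need $\beta_{\ell,j}\ne\beta_{\ell',j'}$ for $\ell\neq\ell'$, and $c_v\ne c_{v'}$ for $v\not\equiv v'\pmod D$. These conditions exclude boundedly many hyperplanes of $F^{LD}$, so they can be met. Take $h=1$. Every $f\in\cO$ has an expansion $f_0+f_1\iX^{-1}+\cdots$ at infinity, and we let $\st(f)=(f_0,f_1)$. For $v\in\Upsilon$ we have $V_v=F\psi_v$ and $\st(\psi_v)=(1,-c_v)$.
\end{proof}

By Th.~\ref{th:bound}, no scheme over an alphabet of size less than $L-1$ has a transversal. This obstruction disappears when signs are allowed.

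\begin{Proposition}
\label{prop:signed}
For every $L\ge3$ and every prime $p$ there is a scheme over $\F_p$ with a signed transversal.
\end{Proposition}

\begin{proof}
See Sec.~\ref{sec:signed}.
\end{proof}

The next two results remove the signs with the help of Lemma~\ref{lem:plane}. In both, $E$ is a finite abelian group, $n\ge3$, and $H_0,\ldots,H_{n-1}$ are subgroups of the same order $\lambda$ that have a signed transversal $\sigma$.

\begin{Proposition}
\label{prop:prime}
Let $P$ be a prime that is sufficiently large in terms of $|E|$ and $n$. For any distinct one-dimensional subspaces $\Lambda_0,\ldots,\Lambda_{n-1}$ of $\F_P^2$, the subgroups $H_i\times\Lambda_i$ of $E\times\F_P^2$ have a transversal.
\end{Proposition}

\begin{proof}
See Sec.~\ref{sec:prime}.
\end{proof}

If $n$ copies of the plane are available, block spreading~\cite{Wil74,Bla} gives a transversal directly.

\begin{Lemma}
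\label{lem:spread}
Let $q$ be a prime power that is sufficiently large in terms of $|E|$ and $n$. Let $\Lambda_i=\F_q\cdot(1,-c_i)$ with distinct $c_i\in\F_q$. Then the subgroups $H_i\times\Lambda_i^n$ of $E\times(\F_q^2)^n$ have a transversal.
\end{Lemma}

\begin{proof}
Write $q=a\lambda+r$ with $0\le r<\lambda$. For large $q$ the function $a+r\sigma$ is non-negative. It describes a multiset $Y$ with exactly $q$ members in each coset of each $H_i$. For every $i$, choose a labelling $\alpha_i:Y\to\F_q$ that is bijective on each coset of $H_i$. Let $T$ consist of the elements
\[
\bigl(y,\ (t_j,\ \alpha_j(y)-c_jt_j)_{j\in[n]}\bigr),\qquad y\in Y,\quad t\in\F_q^n,\quad \textstyle\sum_jt_j=0 .
\]
A coset of $H_i\times\Lambda_i^n$ prescribes $y+H_i$ and the values $\alpha_j(y)+(c_i-c_j)t_j$ for all $j$. The value for $j=i$ determines the member $y$ of $Y$. The other values then determine the $t_j$ with $j\ne i$, and the sum condition determines $t_i$.
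\end{proof}

\begin{proof}[Proof of Th.~\ref{th:main}]
We may assume $L\ge3$. Let $m$ be the product of those prime powers in the canonical factorization of $b$ that are less than $L$. For given $L$ there are finitely many possible $m$, so we may fix $m$. If $m=1$, take products of Ex.~\ref{ex:hermite}. Otherwise Prop.~\ref{prop:signed} and products give a scheme with a signed transversal over an alphabet of size $m$. Let $D\ge2$ be a period of it, and let $n=D^{L-1}$.

Multiply this scheme by one copy, or by $n$ copies, of the scheme in Lemma~\ref{lem:plane}. By Prop.~\ref{prop:prime} and Lemmas~\ref{lem:spread} and~\ref{lem:select}, there is a $q_0\ge L$ such that stream codes exist for the alphabet sizes $mP$, with $P\ge q_0$ prime, and $mq^n$, with $q\ge q_0$ a prime power.

If $b$ has a prime factor $P\ge q_0$, put $b_1=mP$. If it has none and $b$ is large enough, its factorization contains a prime power $p^k\ge Lq_0^{2n}$. In that case choose a power $q$ of $p$ with $q_0\le q<q_0^2$, and put $b_1=mq^n$. In both cases $b/b_1$ is a possibly empty product of prime powers that are at least $L$. Taking products with Ex.~\ref{ex:hermite} gives a stream code for $b$. The two consequences follow from Lemma~\ref{lem:stream}.
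\end{proof}

\section{Decoding}
\label{sec:decoding}

The only non-additive ingredient of these codes is the finite set $T$, which does not depend on $N$ or $K$. Fix $L$ and $b$, and let $N\le K$. The scheme is a product of boundedly many interpolation schemes; the one in Prop.~\ref{prop:signed} is of this kind too, with each symbol split into its coordinates. In each factor, one finds some $f$ with the received prefix by solving polynomial congruences of total degree $O(K)$. One then runs through the boundedly many elements of $f+V_v$ and selects the one whose state lies in $T$. This takes $O(K^2)$ operations, as for the linear codes in~\cite{VG}. The same procedure is a systematic encoder if the message is treated as the received prefix for one fixed $v$.

\section{Conclusions}
\label{sec:conclusions}

Let $L^*(b)$ be the largest number of channels for which UDCs over $b$ symbols exist for all $N$ and $K$. We have shown that $L^*(b)\to\infty$ as $b\to\infty$ through all integers. We have also determined when UDMs with $N\ge2$ exist. We have not determined the growth rate of $L^*(b)$. Our threshold $b_0(L)$ is very large, and the transversal in Prop.~\ref{prop:prime} is obtained probabilistically. In particular, we do not know whether $L^*(b)\ge b^c$ for some $c>0$, as is the case for Latin squares~\cite{CES}.

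\appendix

\section{Proofs}
\label{sec:proofs}

We use three published results.
\begin{itemize}
\item \emph{Weil's bound}~\cite[Th.~5.41]{LN}. Let $\eta$ be a multiplicative character of $\F_\kappa$ of order $d>1$. Let $g\in\F_\kappa(\iX)$ have at most $r$ distinct finite zeros and poles in the algebraic closure, one of them of order not divisible by $d$. Then $|\sum_x\eta(g(x))|\le r\sqrt\kappa$, where $x$ runs over the points of $\F_\kappa$ that are neither zeros nor poles. (The statement for polynomials implies this one, on multiplying $g$ by the $d$-th power of its denominator.)

\item \emph{The Molloy--Reed theorem}~\cite{MR}, in a weak form. For $n\ge3$ there is a $\gamma\in(0,1/3)$ with the following property. If an $n$-uniform hypergraph has degrees at most $\Delta$, and any two vertices lie in at most $C$ edges, then its edges can be partitioned into $\Delta+O_{n,C}(\Delta^{1-\gamma})$ matchings.

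\item \emph{Montgomery's template}~\cite[Lemma~10.7]{Mon}. For all large $m$ there is a bipartite graph, with degrees bounded by an absolute constant, whose sides are $Z$ and $Y\sqcup Y'$, where $|Z|=3m$ and $|Y|=|Y'|=2m$. For every $m$-subset $Y_0\subseteq Y$ it has a perfect matching between $Z$ and $Y_0\cup Y'$.
\end{itemize}

\subsection{Proof of Prop.~\ref{prop:signed}}
\label{sec:signed}

\paragraph{The scheme.}
Let $h=2L^2+L$. Let $\kappa\ge16h^2$ be a power of $p$, and put $D_0=\kappa-1$ and $M=LD_0^L$. Choose a field $F=\F_{p^e}\supseteq\F_\kappa$ with $e>M$ and $p^e>hM^2$. Apply the interpolation construction over $F$, giving channel $\ell$ a single node $\beta_\ell\in\F_\kappa$. The symbols are then Laurent coefficients at $\beta_\ell$. Expand the $j$-th coefficient in a fixed basis over $\F_p$, and put its coordinates at the positions $ej,\ldots,ej+e-1$. From now on $x(f)$ and $V_v$ refer to these words over $\F_p$, so that $V_{ew}=U_w$. Finally let
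\[
\Gamma=\F_\kappa\setminus\{\beta_0,\ldots,\beta_{L-1}\},\qquad E=F^\Gamma,\qquad\st(f)=f|_\Gamma .
\]
We record three facts.
\begin{enumerate}
\item[(F1)] If $z\le z'$ and $|\lceil z'/e\rceil|\le h$, then $V_z$ realizes every filling of $[z,z')$. This follows from Lemma~\ref{lem:newton}.
\item[(F2)] If $|w|\ge-Lh$, then $\st$ is injective on $U_w$, because $h-|w|\le|\Gamma|$.
\item[(F3)] $H_{z+eD_0d}=H_z$ for $z\in\Z^L$ and $d\in\Upsilon$. Indeed, $\psi_{D_0d}$ has degree $0$, equals $1$ on $\Gamma$, and has leading Laurent coefficient $1$ at each $\beta_\ell$. Multiplication by it therefore preserves states and maps $V_z$ onto $V_{z+eD_0d}$.
\end{enumerate}
Let $\mathcal W=\{w\in\Z^L:0\le|w|<L\}$. For $v\in\Upsilon$ we have $w=\lceil v/e\rceil\in\mathcal W$ and $U_w\subseteq V_v\subseteq U_{w-\one}$. By (F1), $|V_v|=p^{e|w|}|U_w|=p^{eh}$. So we have a scheme of period $eD_0$.

Put $G_w=\st(U_w)$. For $w\in\mathcal W$ this is an $F$-space of dimension $h-|w|$, and by (F3) there are at most $M$ such spaces. They can nearly coincide only when their indices are close modulo the period.

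\begin{Lemma}
\label{lem:separate}
Let $w,w'\in\mathcal W$. Then $w'+D_0d\le w+2L\one$ for some $d\in\Upsilon$, or $\dim_F(G_w+G_{w'})\ge h+L$.
\end{Lemma}

\begin{proof}
If $G_w\cap G_{w'}=0$, the sum has dimension at least $2h-2L\ge h+L$. Suppose that the intersection is not zero. Both spaces have bases $\st(\psi_w\iX^i)$ and $\st(\psi_{w'}\iX^i)$ defined over $\F_\kappa$. Hence there are non-zero $a,a'\in\F_\kappa[\iX]$ of degree less than $h$ with $\psi_wa=\psi_{w'}a'$ on $\Gamma$.

The function $g=\psi_wa/(\psi_{w'}a')$ has at most $L+2h$ distinct finite zeros and poles. It equals $1$ at all but at most $L+h$ points of $\F_\kappa$. Since $\kappa-2(L+h)>(L+2h)\sqrt\kappa$, Weil's bound for a character of order $D_0$ shows that the order of $g$ at each $\beta_\ell$ is divisible by $D_0$. So there is a vector $w''=w'+D_0d$, with $d\in\Z^L$, that differs from $w$ by less than $h$ in each entry. As $D_0>L(h+1)$, we have $d\in\Upsilon$, and thus $G_{w''}=G_{w'}$.

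If $w''\not\le w+2L\one$, then $U_w\cap U_{w''}=U_{w\vee w''}$ has dimension at most $h-|w|-2L$. Hence $\dim(U_w+U_{w''})\ge h-|w''|+2L\ge h+L$. This sum lies in $U_{w\wedge w''}$, on which $\st$ is injective by (F2).
\end{proof}

\paragraph{A first approximation.}
Choose an $F$-subspace $T_0\subseteq E$ of codimension $h$ such that
\begin{equation}
\label{eq:generic}
T_0+G_w+G_{w'}=E\qquad\text{whenever }w,w'\in\mathcal W\text{ and }\dim_F(G_w+G_{w'})\ge h .
\end{equation}
It exists as the kernel of a linear map $E\to F^h$ at which at most $M^2$ given non-zero polynomials of degree $h$ do not vanish; recall that $|F|>hM^2$.

For a function $g$ on $E$ put $S_vg(y)=\sum_{t\in H_v}g(y+t)$. For $v\in\Upsilon$ we have $|T_0||H_v|=|E|$, and therefore
\[
S_v1_{T_0}=[E:T_0+H_v]\,1_{T_0+H_v}=\sum_{\chi\text{ trivial on }T_0+H_v}\chi ,
\]
where $\chi$ runs over additive characters of $E$. Let $\zeta$ be a primitive $p$-th root of unity. For each character $\chi\ne1$ that is trivial on $T_0$, we shall construct $g_\chi:E\to\Z[\zeta]$ such that, for all $v\in\Upsilon$,
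\begin{equation}
\label{eq:correct}
S_vg_\chi=\begin{cases}\chi&\text{if $\chi$ is trivial on }H_v,\\0&\text{otherwise.}\end{cases}
\end{equation}
Then all coset sums of $1_{T_0}-\sum_\chi g_\chi$ equal $1$. Applying an additive map $\Z[\zeta]\to\Z$ that fixes $1$ gives a signed transversal.

\paragraph{Correcting one character.}
If $\chi$ is trivial on no $H_v$ with $v\in\Upsilon$, take $g_\chi=0$. Otherwise consider the vectors $z$ with $|z|\le0$ for which $\chi$ is trivial on $H_z$. Each of them satisfies $|\lceil z/e\rceil|\ge1$. For if not, $H_z$ would contain some $G_{w'}$ with $|w'|=0$, and \eqref{eq:generic} would give $\chi=1$. So we can choose such a $z$ with $|z|$ minimal. Put
\[
w=\lceil z/e\rceil\in\mathcal W,\qquad z'=e(w+2L\one),\qquad G^*=G_{w-\one}.
\]
Then $G_w\subseteq H_z\subseteq H_{z-\one}\subseteq G^*$ and $\dim_FG^*<h+L$. By the choice of $h$, (F1) applies to $[z,z')$.

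By Lemma~\ref{lem:separate} and (F3), every $v\in\Upsilon$ can be translated, without changing $H_v$, so that one of the following holds:
\begin{enumerate}
\item[(a)] $z\le v\le z'$;
\item[(b)] $v\le z'$, and $v_\ell<z_\ell$ for some $\ell$;
\item[(c)] $\dim_F(G_w+G_{w'})\ge h+L$, where $w'=\lceil v/e\rceil$.
\end{enumerate}
We claim that $H_z$ has an $\F_p$-linear complement $Y$ in $E$ such that $\chi$ is non-trivial on $Y\cap H_v$ in cases (b) and (c).

By the minimality of $|z|$, for each $\ell$ there is an $f_\ell\in V_{z-\one_\ell}$ with $\chi(\st f_\ell)\ne1$. After subtracting an element of $V_z$, we may assume that $x(f_\ell)$ vanishes on $[z,z')$. Its $z'$-prefix is then non-zero exactly at the position $(\ell,z_\ell-1)$. By (F2), the $L$ states $\st f_\ell\in G^*$ are independent over $\F_p$ modulo $H_z$. In case (b), $H_v$ contains $\st f_\ell$.

Now consider in turn the at most $M$ spaces $G_{w'}\subseteq H_v$ that arise in case (c). By \eqref{eq:generic}, $\chi$ is non-trivial on $G_{w'}$. Moreover $G_{w'}\not\subseteq G^*$, by comparing dimensions. So the image of $G_{w'}$ in $E/G^*$ has dimension at least $e>M$ over $\F_p$. A group is not the union of two proper subgroups. We can therefore pick an element of $G_{w'}$ that lies neither in $\ker\chi$ nor in the $\F_p$-span of $G^*$ and the elements picked before. These elements and the $\st f_\ell$ are together independent modulo $H_z$. They extend to a basis of a complement $Y$, which proves the claim.

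For case (a), use (F1) and (F2) to identify $H_z/H_{z'}$ with $\F_p^J$, where $J$ is the window $[z,z')$. Each $H_v/H_{z'}$ is defined by the vanishing of $r=-|z|$ coordinates. Let $\delta$ be the indicator function of $0\in\F_p$, and consider the integer-valued function
\[
\sum_{S\subseteq J,\ |S|\le r}p^{\,r-|S|}\prod_{j\in S}\bigl(1-p\,\delta(x_j)\bigr)\prod_{j\in J\setminus S}\delta(x_j).
\]
Sum it over all coordinates outside a given $r$-set $J_0$. The terms with $S\not\subseteq J_0$ vanish, and the others add up to $\prod_{j\in J_0}(1-p\,\delta(x_j)+p\,\delta(x_j))=1$. Placing its values on coset representatives gives a function $\tau:H_z\to\Z$. In case (a), $\tau$ has sum $1$ on every coset of $H_v$ in $H_z$.

Define $g_\chi(y+t)=\chi(y)\tau(t)$ for $y\in Y$ and $t\in H_z$. In case (a), $\chi$ is trivial on $H_v$ and $S_vg_\chi=\chi$. In cases (b) and (c), translation by a suitable element of $Y\cap H_v$ multiplies $g_\chi$ by a constant other than $1$, so $S_vg_\chi=0$. This proves \eqref{eq:correct}. \qed

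\subsection{Proof of Prop.~\ref{prop:prime}}
\label{sec:prime}

After factoring out $\bigcap_iH_i$, we may assume that this intersection is zero. All asymptotic notation refers to $P\to\infty$ with $E$ and the $H_i$ fixed, and is uniform in the $\Lambda_i$. Let $\pi_i:\F_P^2\to\F_P$ be a linear form with kernel $\Lambda_i$.

We define an $n$-uniform hypergraph $\mathcal G$. Its vertices are the triples $(i,a,t)$ with $i\in[n]$, $a\in E/H_i$, and $t\in\F_P$. We call $(i,a)$ the \emph{class} of the vertex and $t$ its \emph{position}. Each element $(y,u)\in E\times\F_P^2$ is an edge, of \emph{type} $y$, whose $i$-th vertex is $(i,y+H_i,\pi_iu)$. A transversal is the same as a perfect matching of $\mathcal G$. Two vertices lie in at most $|E|$ edges, and each vertex lies in $P$ edges that are otherwise disjoint. A set of vertices is \emph{matchable} if it is a disjoint union of edges.

Let $\partial$ send an edge to the formal sum of its vertices, and extend it additively. The elements of the image of $\partial$ are called \emph{boundaries}. We write $\|\cdot\|$ for the sum of the absolute values of the coefficients. A vertex set is \emph{admissible} if the sum of its elements is a boundary. The whole vertex set is admissible: its sum is $\partial(\sigma\otimes1_\Lambda)$, where $\Lambda$ is a one-dimensional subspace different from all $\Lambda_i$.

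We first express the admissible subsets of a small set using few edges and signed coefficients. Then we convert these expressions into matchings.

\begin{Lemma}
\label{lem:short}
Every boundary $f$ equals $\partial\Phi$ for some $\Phi$ with $\|\Phi\|=O(\|f\|\log^nP)$.
\end{Lemma}

\begin{proof}
We use the notation of Sec.~\ref{sec:cubes}, and view the functions on one class as elements of $\Z[\F_P]$. For $s_j\in\Lambda_j$, the combination $\delta_y\otimes\delta_u\prod_{j\ne i}(\delta_{s_j}-\delta_0)$ has a boundary supported on the class $(i,y+H_i)$. This boundary is $\delta_{\pi_iu}\prod_{j\neq i}(\delta_{\pi_is_j}-\delta_0)$, and the $\pi_is_j$ are arbitrary. Hence
\begin{equation}
\label{eq:cube}
\text{every $(n-1)$-cube in a class is the boundary of $2^{n-1}$ signed edges.}
\end{equation}

Let $f=\partial\Phi_0\ne0$, and put $\phi_0(y)=\sum_u\Phi_0(y,u)$. The sums of $f$ over the classes are the coset sums of $\phi_0$. Taking coset sums is a fixed homomorphism between free abelian groups of finite rank, so it has an additive section over its image. Thus there is a function $\phi:E\to\Z$ with the same coset sums and $\|\phi\|=O(\|f\|)$.

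Add $(\phi-\phi_0)\otimes\delta_0$, which has boundary zero, to $\Phi_0$. Lemma~\ref{lem:cubes}(i) now gives a $\Phi_1$ of norm $O(\|f\|)$ that agrees with the result modulo $I^{n-1}$ in each type. Then $f-\partial\Phi_1$ has norm $O(\|f\|)$ and lies in $I^{n-1}$ in each class. Apply Lemma~\ref{lem:cubes}(iii) and \eqref{eq:cube}.
\end{proof}

\begin{Lemma}
\label{lem:list}
For every vertex set $R$ there is a list $\cQ$ of $O(|R|\log^{n+3}P)$ edges, possibly with repetitions, such that every admissible $X\subseteq R$ satisfies
\begin{equation}
\label{eq:signs}
\sum_{x\in X}x=\sum_{\omega\in\cQ}\epsilon_\omega\,\partial\omega\qquad\text{for suitable }\epsilon_\omega\in\{-1,0,1\}.
\end{equation}
\end{Lemma}

\begin{proof}
Write $x^0$ for the vertex at position $0$ in the class of $x$. As in the previous proof, $\sum_{x\in X}x^0=\partial(\phi\otimes\delta_0)$ with $\|\phi\|=O(|R|)$. To express this part, put $O(|R|)$ copies of each edge $(y,0)$ into $\cQ$. It remains to express the boundary $\sum_{x\in X}(x-x^0)$.

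Let $R=\{x_1,\ldots,x_r\}$. Let $B$ be the set of the $O(\log P)$ vertices whose position lies in the set $B_0$ of Lemma~\ref{lem:cubes}(ii). By that lemma and \eqref{eq:cube}, the partial sum $\sum_{i\le j}1_X(x_i)(x_i-x_i^0)$ differs by a boundary from some $t_j$ that is supported on $B$ and has norm $O(\log P)$. We can take $t_0=t_r=0$. Then
\[
\sum_{x\in X}(x-x^0)=\sum_{j=1}^r\Bigl(1_X(x_j)(x_j-x_j^0)+t_{j-1}-t_j\Bigr).
\]
For a suitable constant $C$, the $j$-th summand belongs to the set $\mathcal S_j$ of boundaries of norm at most $C\log P$ that are supported on $B\cup\{x_j\}$. This set does not depend on $X$.

Choose a maximal subset $\mathcal D_j\subseteq\mathcal S_j$ whose subset sums are distinct. Its size $d$ satisfies $2^d\le(2Cd\log P+1)^{|B|+1}$, so $d=O(\log^2P)$. By maximality, every element of $\mathcal S_j$ is a combination of $\mathcal D_j$ with coefficients in $\{-1,0,1\}$. For each $j$ and each element of $\mathcal D_j$, append to $\cQ$ the $O(\log^{n+1}P)$ edges provided by Lemma~\ref{lem:short}.
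\end{proof}

\begin{Lemma}
\label{lem:absorb}
If $|R|\log^{n+3}P=o(P)$, there is a set $A$ of $o(P)$ vertices, disjoint from $R$, such that $A\cup X$ is matchable for every admissible $X\subseteq R$.
\end{Lemma}

\begin{proof}
Take $\cQ$ from Lemma~\ref{lem:list}. We first solve the problem in a model where vertices may be copied, and then simulate the model in $\mathcal G$.

\emph{The model.} We build a hypergraph $\mathcal A$ whose vertices are copies of vertices of $\mathcal G$. Each of its edges consists of copies of the $n$ vertices of an edge of $\mathcal G$. Start with two copies of each entry of $\cQ$ and one \emph{root} copy of each $x\in R$, all disjoint. If $x$ lies in $d_x$ entries of $\cQ$, it now has $r_x=2d_x+1_R(x)$ copies. Given \eqref{eq:signs}, select $1-\epsilon_\omega$ of the two copies of each $\omega$, and delete the roots of the elements of $X$. The selected edges cover $d_x-1_X(x)$ copies of $x$. So exactly $k_x=d_x+1_R(x)$ copies of $x$ remain uncovered, whatever $X$ is.

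For each $x$ with $r_x>0$, take Montgomery's template with $r_x\le m=O(r_x)$. Identify $r_x$ vertices of $Y$ with the existing copies of $x$. Regard $Y'$ and $m-k_x$ further vertices of $Y$ as new copies of $x$, and discard the rest of $Y$. Fix an edge $\omega\ni x$ of $\mathcal G$, and replace each vertex of $Z$ by a new copy of $\omega\setminus\{x\}$. Every remaining edge of the template becomes an edge of $\mathcal A$. These edges can match all the new vertices together with any $k_x$ of the $r_x$ old copies.

Thus $\mathcal A$ has $O(|R|+|\cQ|)=o(P)$ vertices and edges. For every admissible $X\subseteq R$, it has a perfect matching once the roots of $X$ are deleted.

\emph{Two gadgets.} A \emph{port} of a vertex $x$ of $\mathcal G$ is a set $\omega\setminus\{x\}$, where $\omega$ is an edge through $x$. For an edge $\omega$ and elements $s_i\in H_i\times\Lambda_i$, consider the edges
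\[
\omega_S=\omega+\sum_{i\in S}s_i,\qquad S\subseteq[n].
\]
The $i$-th vertex of $\omega_S$ depends only on $S\setminus\{i\}$. Suppose that there are no other coincidences among these vertices. Then the edges with $|S|$ even and those with $|S|$ odd are two matchings with the same union. We use this in two ways. In both, the new vertices can be made to avoid any given set of $o(P)$ vertices.

(1) Choose the $s_i$ independently and uniformly in $\{0\}\times\Lambda_i$. Since $\pi_j$ is bijective on $\Lambda_i$ for $j\ne i$, each unwanted coincidence has probability $1/P$, and each new vertex is uniform in its class. So a good choice exists. Let $W$ be the set of vertices outside $\omega$. It contains disjoint ports $p'_i=\omega_{\{i\}}\setminus\omega$ of the $n$ vertices of $\omega$. The even matching shows that $W$ is matchable, and the odd matching shows that $W\setminus\bigcup_ip'_i$ is matchable.

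(2) Let $p=\omega\setminus\{x\}$ and $p'=\omega'\setminus\{x\}$ be disjoint ports, where $x$ is the $i$-th vertex of both edges. Put $s_i=\omega'-\omega$, and choose the other $s_j$ at random as before. Disjointness means that $s_i\notin H_j\times\Lambda_j$ for $j\ne i$. So $s_i$ alone causes no unwanted coincidence, and again a good choice exists. Let $W'$ be the set of vertices outside $\omega\cup\omega'$. Then both $W'\cup p$ and $W'\cup p'$ are matchable.

Now let $p_0,\ldots,p_{n-1}$ be any disjoint ports of the vertices of an edge $\omega$. Take gadget (1) for $\omega$, and gadget (2) for each pair $p_i,p'_i$. Their union $W^*$ has bounded size, and both $W^*$ and $W^*\cup\bigcup_ip_i$ are matchable. In the first case the gadgets (2) take the ports $p'_i$, and in the second case they take the $p_i$.

\emph{The simulation.} Greedily assign to each vertex of $\mathcal A$ a port of the vertex that it copies. Then assign to each edge of $\mathcal A$ a set $W^*$ for its $n$ ports. Only $o(P)$ vertices are ever used, so all these sets can be chosen disjoint from each other and from $R$. Let $A$ be their union. Given an admissible $X\subseteq R$, match each $x\in X$ with the port of its root. Take a perfect matching of the rest of $\mathcal A$. Match the sets $W^*$ of its edges together with their ports, and match every other $W^*$ by itself.
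\end{proof}

\paragraph{The reserve.}
Let $\gamma$ be as in the Molloy--Reed theorem, and let $\rho=P^{-\gamma/n}$. Put each vertex into $R$ independently with probability $\rho$. By Chernoff's inequality, there is an outcome with $|R|=O(\rho P)$ and the following property:
\begin{equation}
\label{eq:reserve}
\text{every vertex has at least $\tfrac12\rho^{n-1}P$ disjoint ports inside $R$.}
\end{equation}
Enlarge $R$, keeping $|R|=O(\rho P)$, so that it meets all classes equally often. Take $A$ from Lemma~\ref{lem:absorb}. It is matchable, since the empty set is admissible. Greedily add $o(P)$ edges to $A$, disjoint from $A\cup R$ and from each other, until a perfect matching of $A$ has equally many edges of each type. This preserves the conclusion of Lemma~\ref{lem:absorb}. Call the vertices outside $A\cup R$ \emph{free}. Every class now contains the same number $P'=P-o(P)$ of free vertices.

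\paragraph{Covering most free vertices.}
Fix a type $y$. Let $X_i\subseteq\F_P$ be the set of free positions in the class $(i,y+H_i)$, and let $\mathcal P=\{u\in\F_P^2:\pi_iu\in X_i\text{ for all }i\}$. For $t\in X_i$, only $o(P)$ points of the line $\pi_i=t$ lie outside $\mathcal P$. We look for weights on $\mathcal P$ that have the same sum on all these lines.

Let $\mathcal F$ be the space of tuples $\phi=(\phi_i)_{i\in[n]}$, where $\phi_i:\F_P\to\mathbb R$ is supported on $X_i$ and has sum zero. Equip it with the maximum norm. For a weight $\mu$ on $\mathcal P$, let $\mathcal M\mu\in\mathcal F$ consist of its sums on the lines above, minus their mean. This mean is the total weight divided by $P'$, so it is the same for all $i$.

Put $\mu_\phi(u)=\sum_j\phi_j(\pi_ju)$. The sum of $\mu_\phi$ over the complete line $\pi_i=t$ is exactly $P\phi_i(t)$. Hence
\[
\|\mathcal M\mu_\phi-P\phi\|_\infty=o(P)\,\|\phi\|_\infty,\qquad\|\mathcal M1\|_\infty=o(P).
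\]
The map $\phi\mapsto\mathcal M\mu_\phi$ is therefore invertible, and $\mathcal M(1+\mu_\phi)=0$ for some $\phi$ with $\|\phi\|_\infty=o(1)$. Rescaling $1+\mu_\phi$ gives weights in $(0,1)$ whose line sums all equal $P/2$.

Do this for every $y$, and keep each edge on the free vertices independently, with its weight as probability. Every free vertex has expected degree $\lambda P/2$. By Chernoff's inequality, there is an outcome in which all these degrees are $\lambda P/2+O(P^{2/3})$. The largest matching in the Molloy--Reed partition then covers all but $O(P^{1-\gamma})$ free vertices.

\paragraph{Completing the matching.}
We have $P^{1-\gamma}=o(\rho^{n-1}P)$. So by \eqref{eq:reserve} we can greedily match each remaining free vertex with a port in $R$. Let $X$ be the set of vertices of $R$ that are still uncovered. The complement of $X$ is matchable and the whole vertex set is admissible, so $X$ is admissible. Hence $A\cup X$ is matchable, which completes a perfect matching of $\mathcal G$. \qed

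\section{Cubes in Group Rings}
\label{sec:cubes}

Let $G$ be $\F_P$ or $\F_P^2$, and let $\delta_x$, $x\in G$, be the standard basis of the group ring $\Z[G]$. Put $\langle a_1,\ldots,a_j\rangle=\prod_{i=1}^j(\delta_{a_i}-\delta_0)$. A \emph{$j$-cube} is an element $\pm\delta_x\langle a_1,\ldots,a_j\rangle$. The $j$-cubes additively generate $I^j$, where $I$ is the ideal of elements with coefficient sum zero. We have
\begin{equation}
\label{eq:moves}
\begin{aligned}
\delta_x\langle a,\ldots\rangle&=\langle a,\ldots\rangle+\langle x,a,\ldots\rangle,\\
\langle a+a',\ldots\rangle&=\langle a,\ldots\rangle+\langle a',\ldots\rangle+\langle a,a',\ldots\rangle .
\end{aligned}
\end{equation}
So modulo $I^{j+1}$, a $j$-cube is invariant under translation and additive in each argument.

\begin{Lemma}
\label{lem:cubes}
Let $k\ge1$ and let $P>k$ be prime. The following hold, with constants depending only on $k$.
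\begin{enumerate}
\item[(i)] For $G=\F_P^2$, every element of $I$ is congruent modulo $I^k$ to one of norm $O(1)$.
\item[(ii)] For $G=\F_P$, there is a set $B_0\ni0$ of size $O(\log P)$ such that every element of $I$ is congruent modulo $I^k$ to one of norm $O(\log P)$ supported on $B_0$.
\item[(iii)] For $G=\F_P$, every $f\in I^k$ is a sum of $O(\|f\|\log^kP)$ $k$-cubes.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Expand all arguments in a basis $g_0,g_1$ of $G$. This shows that an element of $I^j$ is congruent modulo $I^{j+1}$ to a sum of $2^j$ cubes of the form $\langle cg_{i_1},g_{i_2},\ldots,g_{i_j}\rangle$. Subtract this sum and repeat, for $j=1,\ldots,k-1$.

(ii) In the same way, an element of $I^j$ is congruent modulo $I^{j+1}$ to a single cube $\langle c,1,\ldots,1\rangle$. By the binary expansion of $c$, it is congruent to a sum of $O(\log P)$ cubes $\langle2^i,1,\ldots,1\rangle$ with $2^i<P$. Let $B_0$ consist of $0$ and the supports of all such cubes with $j<k$.

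(iii) We have $f=\sum_xf(x)\langle x\rangle$, a sum of $\|f\|$ $1$-cubes. Suppose that $f$ is a sum of $r$ $j$-cubes, where $j<k$. Each use of \eqref{eq:moves} costs one $(j+1)$-cube. If $j\ge2$, three uses turn $\langle a,2c+\epsilon,\ldots\rangle$, with $\epsilon\in\{0,1\}$, into $\langle2a,c,\ldots\rangle+\epsilon\langle a,1,\ldots\rangle$. So $O(\log P)$ uses turn $\langle a,c,\ldots\rangle$ into $\langle ac,1,\ldots\rangle$. Removing a translation, moving a sign into the first argument, and adding first arguments cost one use each. It follows that $f$ is the sum of one $j$-cube $\langle c,1,\ldots,1\rangle$ and $O(r\log P)$ $(j+1)$-cubes.

The additive map $\delta_x\mapsto x^j\in\F_P$ vanishes on $I^{j+1}$, which contains $f$, and it sends $\langle c,1,\ldots,1\rangle$ to $j!\,c$. Hence $c=0$, and that cube is zero. Induction on $j$ finishes the proof.
\end{proof}

\end{document}
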